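\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\title{A Riesz product with multifractal Fourier divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\dboxsup{\overline{\dim_{\rm B}}}
\def\dimh{\dim_{\mathcal H}}
\def\dimp{\dim_{\mathcal P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Bayart and Heurteaux on the
packing dimension of the sets where the Fourier series of an $L^p$ function
diverges at a given rate. The extremal function is an explicit product of
perturbed Fej\'er kernels. It is nonnegative, which answers their question about
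real-valued examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $\TT=\RR/\ZZ$, let $1\le p<+\infty$, and let $S_nf$ be the $n$-th partial sum
of the Fourier series of $f\in L^p(\TT)$. Two results describe the size of the
set of points at which $|S_nf|$ grows like a power of $n$.

\smallskip
\noindent{$\blacktriangleright$ \bf Divergence along a subsequence.}
The first one is due to Aubry \cite{Aub06} and to Bayart and Heurteaux
\cite{BH12,BH14}. It is quoted for comparison only.

\begin{thma}
For $f\in L^p(\TT)$ and $\beta\in[0,1/p]$, the set of $x\in\TT$ such that
$$\limsup_{n\to+\infty}\frac{\log|S_nf(x)|}{\log n}\ge\beta$$
has Hausdorff dimension at most $1-\beta p$. For a residual set of functions $f$,
equality holds for every $\beta$.
\end{thma}

\noindent{$\blacktriangleright$ \bf Divergence along the whole sequence.}
The second one, which is the subject of this note, concerns the sets
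\begin{align*}
\mathcal E^+(\beta,f)&=\left\{x\in\TT;\ \liminf_{n\to+\infty}
   \frac{\log|S_nf(x)|}{\log n}\ge\beta\right\},\\
E^+(\beta,f)&=\left\{x\in\TT;\ \liminf_{n\to+\infty}
   \frac{\log|S_nf(x)|}{\log n}=\beta\right\},\\
E(\beta,f)&=\left\{x\in\TT;\ \lim_{n\to+\infty}
   \frac{\log|S_nf(x)|}{\log n}=\beta\right\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $1\le p<+\infty$.
\begin{itemize}
\item[(i)] Every $f\in L^p(\TT)$ satisfies
$\dimp\big(\mathcal E^+(\beta,f)\big)\le 1-\beta p$ for every $\beta\in[0,1/p]$.
\item[(ii)] There is a nonnegative $f\in L^p(\TT)$ such that, for every
$\beta\in[0,1/p]$,
$$\dimh\big(E(\beta,f)\big)=\dimp\big(E(\beta,f)\big)
=\dimp\big(E^+(\beta,f)\big)=1-\beta p.$$
\end{itemize}
\end{theorem}

Without the word ``nonnegative'', this is the main theorem of Bayart and
Heurteaux \cite[Theorem 1.1]{BH16}. Their function is complex-valued, and
\cite[Question 4.8]{BH16} asks for a real-valued one.

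The proof in \cite{BH16}, the only earlier one we know, derives (i) from a
localization lemma for trigonometric polynomials proved in \cite{BH14}. For (ii),
it alternates real and imaginary blocks to avoid cancellation, and sums the
resulting functions over countable coverings and over a dense set of exponents.
This bounds $|S_nf|$ from below only. To reach the sets $E(\beta,f)$, it then
uses Theorem A, a nested family of Besicovitch sets, and gauge functions
obtained from the law of the iterated logarithm.

\smallskip
\noindent$\blacktriangleright$ None of these tools is needed here. Part (i)
follows from the size of the Dirichlet kernel and Young's inequality. For (ii) we
multiply singularities instead of adding them, and take
$$f(x)=\prod_{k\ge1}\big(1-\eta_k+\eta_kF_k(q_kx)\big),$$
where $F_k$ is the Fej\'er kernel of height $m_k$, the weight $\eta_k$ is small,
and $q_{k+1}=8m_kq_k$. The position of $q_kx$ modulo $1$ is governed by one digit
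of $x$. If $q_kx$ lies under the peak of $F_k$, the $k$-th factor is roughly
$m_k^{1/p}$ and the digit is fixed. If $q_kx$ is far from the peak, the factor is
roughly $1$ and the digit is almost free. Making the first choice for a
proportion $\beta p$ of the indices gives growth $n^\beta$ on a Cantor set of
dimension $1-\beta p$. What has to be shown is that, at such points, \emph{every}
partial sum is close to a partial product on the logarithmic scale. This is
Proposition \ref{prop:sandwich}.

Several ingredients are borrowed. Products with separated spectra are the
classical Riesz products \cite[Chapter V]{Zyg}; see \cite{AN13} for general
polynomial factors, and \cite{Oh26} for a recent construction of this kind with
partial sums controlled in $L^1$. Cantor sets defined by conditions on $q_kx$
modulo $1$ go back at least to Eggleston \cite{Egg52} and to Erd\H os and Taylor
\cite{ET57}. The bound on the Dirichlet kernel used for (i) already serves as a
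substitute for the Carleson--Hunt inequality in \cite[Section 2]{BH14}. From
\cite{BH16} we keep the passage through box dimension in (i), the idea of
prescribing digits to control signs, and the use of scales with
$\log q_{k+1}\sim\log q_k$.

\medskip
Section \ref{sec:upper} proves part (i). Section \ref{sec:product} contains a
general lemma on the partial sums of a product, and Section \ref{sec:function}
applies it to prove part (ii).

\medskip
We close the introduction with notation. We put $e(t)=e^{2\pi it}$, we write
$|t|$ for the distance from $t\in\TT$ to $0$, and $u\ll v$ means $u=O(v)$. The
Hausdorff, packing and upper box dimensions are denoted by $\dimh$, $\dimp$ and
$\dboxsup$. We use three facts about them \cite[Chapters 3 and 4]{Fal03}:
$\dimh\le\dimp\le\dboxsup$; the packing dimension of a countable union is the
supremum of the packing dimensions; and $\dimh(K)\ge s$ if $K$ carries a
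probability measure $\mu$ with $\mu(I)\ll|I|^s$ for all short intervals $I$ (the
mass distribution principle).

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
For $n\ge2$, let $H_n(t)=n/(1+n|t|)$, so that $\|H_n\|_1\ll\log n$. The Dirichlet
kernel satisfies $|D_n(t)|\le\min\big(3n,1/(2|t|)\big)\le4H_n(t)$. Moreover
$H_n(t)\le2H_n(t')$ when $|t-t'|\le1/n$. Hence
\begin{equation}\label{eq:majorant}
|S_nf(x)|\le8\,(H_n*|f|)(y)\qquad\text{whenever }|x-y|\le1/n.
\end{equation}
The case $\beta=0$ is trivial, so let $0<\gamma<\beta$. The set
$\mathcal E^+(\beta,f)$ is covered by the sets
$$G_N=\{x\in\TT;\ |S_nf(x)|\ge n^\gamma\text{ for all }n\ge N\},\qquad N\ge2.$$
For $n\ge N$, cut $\TT$ into $n$ intervals of length $1/n$, and let $\nu_n$ be
the number of those which meet $G_N$. By \eqref{eq:majorant},
$H_n*|f|\ge n^\gamma/8$ on each of these. Young's inequality gives
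$$\frac{\nu_n}{n}\left(\frac{n^\gamma}8\right)^p\le\big\|H_n*|f|\big\|_p^p
\ll(\log n)^p\|f\|_p^p.$$
Thus $\dboxsup(G_N)\le1-\gamma p$ for all $N$, and
$\dimp\big(\mathcal E^+(\beta,f)\big)\le1-\gamma p$. Let $\gamma$ tend to $\beta$.
\end{proof}

\section{Partial sums of a product}\label{sec:product}

For a trigonometric polynomial $P$ and a finite interval $J$ of integers, set
$$S_JP(x)=\sum_{\xi\in J}\widehat P(\xi)e(\xi x),\qquad
P^*(x)=\max_J|S_JP(x)|.$$
Note that $|P|\le P^*$ and $|S_nP|\le P^*$.

\begin{lemma}\label{lem:product}
Let $q\ge1$ be an integer and let $P,g$ be trigonometric polynomials. Assume that
$\deg P<q/2$, that $\widehat g(0)=1$ and that $|\widehat g(l)|\le\eta\le1$ for
$l\ne0$. Then $Q(x)=P(x)g(qx)$ has the following properties.
\begin{itemize}
\item[(a)] $\widehat Q(\xi)=\widehat P(\xi)$ for $|\xi|<q/2$. In particular,
$\int_\TT Q=\int_\TT P$.
\item[(b)] $Q^*(x)\le3P^*(x)g^*(qx)$.
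\item[(c)] For every $n\ge q/2$ there is $r\ge0$ such that
$$\big|S_nQ(x)-P(x)(S_rg)(qx)\big|\le2\eta P^*(x).$$
\end{itemize}
\end{lemma}

\begin{proof}
In the expansion $Q(x)=\sum_l\widehat g(l)e(lqx)P(x)$, the $l$-th term has its
spectrum in the block $B_l=\{\xi\in\ZZ;\ |\xi-lq|<q/2\}$. The blocks are
disjoint, which gives (a).

Given $J$, the indices $l$ with $B_l\subset J$ form an interval $L$, possibly
empty. Any other block which meets $J$ contains an endpoint of $J$, so the
indices of these blocks form a set $L'$ with at most two elements. We have
$$S_JQ(x)=P(x)(S_Lg)(qx)+\sum_{l\in L'}\widehat g(l)e(lqx)S_{J-lq}P(x).$$
Hence $Q^*(x)\le P^*(x)\big(g^*(qx)+2\big)$, and (b) follows because
$g^*\ge\widehat g(0)=1$. If $J=[-n,n]$ with $n\ge q/2$, then $L=[-r,r]$ for some
$r\ge0$. In particular $0\notin L'$, which gives (c).
\end{proof}

\section{A multifractal function}\label{sec:function}

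\subsection{The construction}
For $k\ge1$, let
$$m_k=2^{k^2},\qquad \eta_k=10^{-k}m_k^{1/p-1}\le10^{-k},\qquad
q_1=1,\qquad q_{k+1}=8m_kq_k.$$
The Fej\'er kernel $F_k(t)=\sum_{|l|<m_k}(1-|l|/m_k)e(lt)$ satisfies
$0\le F_k\le F_k(0)=m_k$. Define
$$g_k=1-\eta_k+\eta_kF_k,\qquad P_0=1,\qquad P_k(x)=\prod_{j=1}^kg_j(q_jx).$$
Then $\widehat{g_k}(0)=1$, and $0\le\widehat{g_k}(l)\le\eta_k$ for $l\ne0$. Since
\begin{equation}\label{eq:degree}
\sum_{j<k}m_jq_j=\frac18\sum_{j<k}q_{j+1}<\frac{q_k}2,
\end{equation}
Lemma \ref{lem:product} applies to $P_k(x)=P_{k-1}(x)g_k(q_kx)$ with
$\eta=\eta_k$.

\begin{lemma}\label{lem:lp}
The sequence $(P_k)$ converges in $L^p(\TT)$ to a function $f\ge0$, and
$S_nf=S_nP_k$ whenever $n<q_{k+1}/2$.
\end{lemma}

\begin{proof}
For a finite set $A$ of positive integers, let
$\Phi_A(x)=\prod_{j\in A}F_j(q_jx)$. By \eqref{eq:degree} and repeated use of
Lemma \ref{lem:product} (a), $\int_\TT\Phi_A=1$. As
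$0\le\Phi_A\le\prod_{j\in A}m_j$, we get
$\|\Phi_A\|_p\le\prod_{j\in A}m_j^{1-1/p}$. Expanding the right-hand side of
$0\le P_k(x)\le\prod_{j\le k}\big(1+\eta_jF_j(q_jx)\big)$, we obtain
$$\|P_k\|_p\le\sum_{A\subset\{1,\dots,k\}}\ \prod_{j\in A}\eta_jm_j^{1-1/p}
=\prod_{j=1}^k(1+10^{-j})\le2.$$
The numbers $c_k=\prod_{j\le k}(1-\eta_j)$ have a positive limit, and the
sequence $(P_k/c_k)$ is nondecreasing because $g_k\ge1-\eta_k$. Being bounded in
$L^p$, it converges in $L^p$, and so does $(P_k)$. Finally, by Lemma
\ref{lem:product} (a), $\widehat{P_j}(\xi)=\widehat{P_k}(\xi)$ for $j\ge k$ and
$|\xi|<q_{k+1}/2$.
\end{proof}

\subsection{From partial products to partial sums}
From now on $f$ is the function of Lemma \ref{lem:lp}. We look at $g_k$ on two
arcs of $\TT$, one under its peak and one far from it:
$$U_k=\left[0,\frac1{8m_k}\right],\qquad V=\left[\frac14,\frac12\right].$$

\begin{lemma}\label{lem:factor}
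If $t\in U_k\cup V$, then $S_rg_k(t)\ge2/3$ for all $r\ge0$, and
$g_k^*(t)\le2g_k(t)$. Moreover,
$$\log_2g_k(t)=\begin{cases}
k^2/p+O(k)&\text{if }t\in U_k,\\
O(1)&\text{if }t\in V.
\end{cases}$$
\end{lemma}

\begin{proof}
Let $t\in U_k$. The coefficients of $g_k$ are nonnegative and even, and
$\cos(2\pi lt)\ge1/2$ for $|l|<m_k$. Therefore $S_rg_k(t)\ge1$ and
$$g_k(t)\le g_k^*(t)\le g_k(0)\le2g_k(t).$$
The size estimate follows, since $g_k(0)=1-\eta_k+10^{-k}m_k^{1/p}$ lies between
$10^{-k}m_k^{1/p}$ and $2m_k^{1/p}$.

Let $t\in V$. A sum of $e(lt)$ over consecutive integers $l$ has modulus at most
$1/\sin(\pi t)\le\sqrt2$. For $l\ne0$, the coefficients $\widehat{g_k}(l)$ belong
to $[0,\eta_k]$ and are nonincreasing in $|l|$. Abel summation, applied
separately to the positive and to the negative frequencies, shows that for every
interval $J$,
$$|S_Jg_k(t)-\mathbf 1_J(0)|\le2\sqrt2\,\eta_k\le\frac13.$$
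Thus $S_rg_k(t)$ and $g_k(t)$ belong to $[2/3,4/3]$, and
$g_k^*(t)\le4/3\le2g_k(t)$.
\end{proof}

\begin{proposition}\label{prop:sandwich}
Suppose that $q_jx\in U_j\cup V$ for all $j\ge1$. Then, for $k\ge1$ and
$q_k/2\le n<q_{k+1}/2$,
$$\frac13P_{k-1}(x)\le S_nf(x)\le6^kP_k(x).$$
\end{proposition}

\begin{proof}
Lemmas \ref{lem:product} (b) and \ref{lem:factor} give
$P_j^*(x)\le6P_{j-1}^*(x)g_j(q_jx)$, so that $P_j^*(x)\le6^jP_j(x)$ for all
$j\ge0$. Since $S_nf=S_nP_k$, this proves the upper bound. Lemmas
\ref{lem:product} (c) and \ref{lem:factor} then give
$$S_nf(x)\ge\frac23P_{k-1}(x)-2\eta_kP_{k-1}^*(x)
\ge\left(\frac23-\frac{2\cdot6^{k-1}}{10^k}\right)P_{k-1}(x)
\ge\frac13P_{k-1}(x).\qedhere$$
\end{proof}

\subsection{The Cantor sets}
Fix $\beta\in[0,1/p]$, and put $\theta=\beta p$ and
$a_k=\lfloor k\theta\rfloor-\lfloor(k-1)\theta\rfloor\in\{0,1\}$. Since
$a_1+\dots+a_k=k\theta+O(1)$, summation by parts gives the first of the two
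estimates
\begin{equation}\label{eq:sums}
\sum_{j\le k}a_jj^2=\theta\,\frac{k^3}3+O(k^2),\qquad
\log_2q_{k+1}=\sum_{j\le k}(j^2+3)=\frac{k^3}3+O(k^2).
\end{equation}
Let $K_\beta$ be the set of all sums $x=\sum_{k\ge1}d_k/q_{k+1}$ whose integer
digits satisfy
$$d_k=0\ \text{ if }a_k=1,\qquad\qquad 2m_k\le d_k<4m_k\ \text{ if }a_k=0.$$

\begin{lemma}\label{lem:cantor}
If $x\in K_\beta$, then $q_kx\in U_k$ when $a_k=1$, and $q_kx\in V$ when $a_k=0$.
Moreover, $\dimh(K_\beta)\ge1-\theta$.
\end{lemma}

\begin{proof}
The $d_k$ are the digits of $x$ in the mixed base $(8m_k)_{k\ge1}$, and
$$0\le\sum_{j>k}\frac{d_j}{q_{j+1}}<\sum_{j>k}\frac{8m_j-1}{q_{j+1}}
=\frac1{q_{k+1}}.$$
Hence $q_kx$ lies between $d_k/(8m_k)$ and $(d_k+1)/(8m_k)$ modulo $1$, which is
the first assertion. Also, the grid interval $[b/q_{k+1},(b+1)/q_{k+1})$,
$b\in\ZZ$, which contains $x$ determines $d_1,\dots,d_k$.

For the dimension we may assume $\theta<1$, as $K_\beta$ is nonempty. Choose the
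digits independently and uniformly among their allowed values, and let $\mu$ be
the law of $x$. Each of the above grid intervals has mass at most $1/N_k$, where
$N_k=\prod_{j\le k}(2m_j)^{1-a_j}$. By \eqref{eq:sums},
$\log N_k/\log q_{k+2}\to1-\theta$. An interval $I$ with
$1/q_{k+2}<|I|\le1/q_{k+1}$ meets at most two of these grid intervals. So, for
any fixed $s\in(0,1-\theta)$,
$$\mu(I)\le2/N_k\ll q_{k+2}^{-s}\le|I|^s,$$
and the mass distribution principle applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}
Let $x\in K_\beta$. Lemmas \ref{lem:factor} and \ref{lem:cantor}, together with
\eqref{eq:sums}, give
$$\log_2P_k(x)=\sum_{j\le k}\left(\frac{a_jj^2}p+O(j)\right)
=\beta\,\frac{k^3}3+O(k^2).$$
If $q_k/2\le n<q_{k+1}/2$, then $\log_2n=k^3/3+O(k^2)$ by \eqref{eq:sums}, while
$\log_2S_nf(x)=\beta k^3/3+O(k^2)$ by Proposition \ref{prop:sandwich}. Therefore
\begin{equation}\label{eq:rate}
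\log S_nf(x)=\beta\log n+O\big((\log n)^{2/3}\big),\qquad n\ge2.
\end{equation}
Thus $K_\beta\subset E(\beta,f)\subset E^+(\beta,f)\subset\mathcal E^+(\beta,f)$.
By Lemma \ref{lem:cantor} and part (i),
$$1-\beta p\le\dimh\big(E(\beta,f)\big)\le\dimp\big(E(\beta,f)\big)
\le\dimp\big(E^+(\beta,f)\big)\le1-\beta p.$$
The function $f$ does not depend on $\beta$, so the proof is complete. \qed

\begin{remark}
The proof gives slightly more than the theorem. The function $f$ is even and has
nonnegative Fourier coefficients. The dimension $1-\beta p$ is attained on the
compact set $K_\beta$, where all the partial sums are positive and where
\eqref{eq:rate} holds uniformly in $x$ and $\beta$.
\end{remark}

\end{document}
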